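# Limits of temperature-controlled purification by nonselective measurements on an overcomplete basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $d$-level open system prepared from thermal equilibrium by a nonselective measurement with $N$ outcomes. The device leaves the system completely mixed at one bath temperature, and we ask how pure it can leave the system at another. For all $d$ and $N$, we find the exact maximum of every sum of leading eigenvalues of the post-measurement state. One scheme with $2d-1$ outcomes maximizes the purity at all temperatures, and generically no smaller scheme does. For a qubit, the equal-norm three-outcome schemes studied earlier can gain at most 25% in purity, whereas the optimal gain approaches 100%. In a large register, heating can turn the completely mixed output into an asymptotically pure one. We find the thresholds for this effect in both the temperature and the number of outcomes.

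PACS numbers: 03.65.Ta, 03.65.Yz, 03.67.-a

## I. Introduction

An open quantum system in equilibrium is correlated with its bath, so the result of a preparation procedure depends on the bath as well as on the measuring device. The dephasing model allows this dependence to be followed exactly [1]. In particular, a nonselective preparation can make the coherence of a qubit grow for some time [2]. Later studies have dealt with the fastest short-time growth [3], the recoherence times [4], the return of the initial coherence [5], and the two-spin model [6]. They concern the time evolution and are based on measurements whose number of outcomes $N$ equals the dimension $d$ of the system.

The case $N>d$ was examined by Ignatyuk [7], for a qubit and three measurement vectors of equal norm. He found that the most mixed post-measurement state can occur at a finite temperature $T^\star$, so that either heating or cooling purifies the qubit. The size of this effect was illustrated by examples. Three questions remain: i) how large can the effect be; ii) how many outcomes does a given degree of purification require; iii) what happens in a register of many qubits?

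If $N$ is unrestricted, the first question is one of comparing statistical experiments [8], a subject known in physics as thermomajorization [9]. We borrow its methods, along with the principle that a monotone likelihood ratio yields uniformly optimal tests [10]. That theory does not count outcomes. The least number of rank-one outcomes realizing a *given* channel is its entanglement-breaking rank [11]; see Ref. [12] for recent related bounds. Here we optimize over the channel with this number fixed.

Our main result is the exact solution, Eq. (13), for arbitrary $d$, $N$, $T$ and $T^\star$. The number of outcomes enters it through one linear inequality, which is both necessary and sufficient. It leads to a threshold law for registers, Eq. (30): an exponentially small relative excess of outcomes can raise the attainable purity from nearly zero to nearly one. We also obtain the optimal purity curves of a qubit, both in the setting of Ref. [7] and among all preparations.

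Section II introduces the model and the measurements. Section III solves the optimization problem, and Sec. IV applies the solution to a qubit and to a register. Repeated measurements are treated in Sec. V, and Sec. VI concludes. Two technical derivations are placed in the Appendices.

## II. The nonselective measurements and the post-measurement density matrix

We use the $d$-level dephasing model ($\hbar=1$),

$$
H=\sum_{j=1}^d|j\rangle\langle j|\otimes\Big[E_j+\sum_\mu\big(\omega_\mu b_\mu^\dagger b_\mu+g_{j\mu}b_\mu^\dagger+g_{j\mu}^*b_\mu\big)\Big]. \tag{1}
$$

Displacing the oscillators brings the Gibbs state to the form

$$
\varrho_{\rm eq}=\sum_j q_j\,|j\rangle\langle j|\otimes\varrho_B^{(j)},\qquad q_j=\frac{e^{-\beta\varepsilon_j}}{\sum_i e^{-\beta\varepsilon_i}}. \tag{2}
$$

Here $\beta=1/k_BT$, the $\varrho_B^{(j)}$ are displaced thermal states, and $\varepsilon_j=E_j-\sum_\mu|g_{j\mu}|^2/\omega_\mu$. We number the levels so that $\varepsilon_1\le\dots\le\varepsilon_d$.

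A *scheme with $N$ outcomes* is a set of operators

$$
\Omega_m=|\varphi_m\rangle\langle\psi_m|,\qquad \langle\varphi_m|\varphi_m\rangle=1,\qquad \sum_{m=1}^N|\psi_m\rangle\langle\psi_m|=I. \tag{3}
$$

Necessarily $N\ge d$, and we denote the excess by $s=N-d$. Reference [7] takes $\langle\psi_m|\psi_m\rangle=d/N$ for every $m$. The resolution of the identity fixes only the sum of these squared norms, so we leave them free. Zero vectors are allowed, and "$N$ outcomes" thus means "at most $N$".

After the measurement the composite system is in the state

$$
\sum_m\Omega_m\varrho_{\rm eq}\Omega_m^\dagger=\sum_jq_j\,\tau_j\otimes\varrho_B^{(j)},\qquad 
\tau_j=\sum_m|\langle\psi_m|j\rangle|^2\,|\varphi_m\rangle\langle\varphi_m|. \tag{4}
$$

Any other quantum channel acting on the system gives a state of the same form, with $\tau_j$ the image of $|j\rangle\langle j|$. The reduced density matrix is

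$$
\varrho_S(T)=\sum_jq_j\tau_j=\sum_mw_m|\varphi_m\rangle\langle\varphi_m|,\qquad w_m=\sum_jq_j|\langle\psi_m|j\rangle|^2, \tag{5}
$$

and its purity is $\mathcal P(T)={\rm Tr}\,\varrho_S^2(T)$. We also need the Gram operator

$$
G=\sum_m\Omega_m\Omega_m^\dagger=\sum_m\langle\psi_m|\psi_m\rangle\,|\varphi_m\rangle\langle\varphi_m|=\sum_j\tau_j. \tag{6}
$$

Two comments are needed. First, "heating" and "cooling" mean changing $T$ in Eq. (5) while the device is kept fixed. This is the function $\mathcal P(T)$ studied in Ref. [7]. Since the Hamiltonian (1) conserves populations, we regard $T$ as the temperature of the state on which the device acts.

Second, Refs. [2,7] require $G$ to be diagonal in order to secure the growth of coherence. A common unitary rotation of the $|\varphi_m\rangle$ diagonalizes $G$ without changing the spectrum of $\varrho_S(T)$. Our results on post-measurement spectra and purities therefore hold with or without this requirement.

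We call a preparation *tuned* to a temperature $0<T^\star<\infty$ if

$$
\varrho_S(T^\star)=I/d. \tag{7}
$$

Any purity above $1/d$ is then due to the change of temperature. We write $p_j>0$ and $w_m^\star$ for the values of $q_j$ and $w_m$ at $T^\star$. The largest $\mathcal P(T)$ among tuned schemes with $N$ outcomes is denoted by $\mathcal P_N(T)$.

## III. Post-measurement purity at a given number of outcomes

Let $\Pi$ be a projector of rank $k$, with $1\le k\le d-1$. The population of its subspace is

$$
{\rm Tr}\,\Pi\varrho_S(T)=\sum_jq_jf_j,\qquad f_j={\rm Tr}\,\Pi\tau_j. \tag{8}
$$

We shall determine exactly which vectors $f$ can occur.

### A. Restrictions on the populations

Every tuned channel satisfies

$$
0\le f_j\le1,\qquad \sum_jp_jf_j=k/d. \tag{9}
$$

To bring in $N$, consider $W=\sum_m|\varphi_m\rangle\langle\varphi_m|$, whose trace is $N$. Equation (3) implies $\langle\psi_m|\psi_m\rangle\le1$. Equation (7) reads $\sum_m d\,w_m^\star|\varphi_m\rangle\langle\varphi_m|=I$, and so implies $d\,w_m^\star\le1$. Comparing the sums term by term, we obtain

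$$
W\ge G,\qquad W\ge I. \tag{10}
$$

Put $\zeta=\sum_jf_j={\rm Tr}\,\Pi G$. Using the first inequality on the range of $\Pi$ and the second on its complement gives $N\ge\zeta+(d-k)$. Exchanging their roles gives $N\ge k+(d-\zeta)$. Hence

$$
\Big|\sum_jf_j-k\Big|\le N-d. \tag{11}
$$

### B. Schemes that realize all the allowed populations

Now let $f$ be any vector obeying Eqs. (9) and (11). We construct a tuned scheme that produces it.

We use Horn's theorem [13]: a Hermitian matrix with prescribed diagonal and prescribed spectrum exists whenever the spectrum majorizes the diagonal. Since $0\le f_j\le1$, the vector $f$ is majorized by $(1,\dots,1,\zeta-\lfloor\zeta\rfloor,0,\dots,0)$, where the number of leading ones is $\lfloor\zeta\rfloor$. There is therefore an operator $0\le F\le I$ with

$$
\langle j|F|j\rangle=f_j,\qquad {\rm rank}\,F=\lceil\zeta\rceil,\qquad {\rm rank}(I-F)=d-\lfloor\zeta\rfloor.
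$$

The scheme consists of two blocks of outcomes, built as follows. Take an operator $E\ge0$ and a projector $Q=\sum_{b=1}^r|v_b\rangle\langle v_b|$ of rank $r$. Set $M=\max(r,{\rm rank}\,E)$ and $\hat p=\sum_jp_j|j\rangle\langle j|$. Let $|u_a\rangle$, $a=1,\dots,{\rm rank}\,E$, be an orthonormal basis of the range of $E$ that diagonalizes $E^{1/2}\hat pE^{1/2}$. For $m=1,\dots,M$ define

$$
|\psi_m\rangle=\frac1{\sqrt M}\sum_ae^{2\pi iam/M}E^{1/2}|u_a\rangle,\qquad 
|\varphi_m\rangle=\frac1{\sqrt r}\sum_be^{2\pi ibm/M}|v_b\rangle. \tag{12}
$$

Summation over $m$ cancels the cross terms, so that $\sum_m|\psi_m\rangle\langle\psi_m|=E$ and $\sum_m|\varphi_m\rangle\langle\varphi_m|=(M/r)Q$. By the choice of the $|u_a\rangle$, every outcome has the same probability $w_m^\star={\rm Tr}(E\hat p)/M$. The block thus contributes ${\rm Tr}(E\hat p)\,Q/r$ to $\varrho_S(T^\star)$.

We take one block with $(E,Q)=(F,\Pi)$ and one with $(E,Q)=(I-F,I-\Pi)$. Together they satisfy Eq. (3). By Eq. (9) they contribute $\Pi/d$ and $(I-\Pi)/d$, so the scheme is tuned. It has ${\rm Tr}\,\Pi\tau_j=\langle j|F|j\rangle=f_j$. Its number of outcomes is

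$$
\max(k,\lceil\zeta\rceil)+\max(d-k,\,d-\lfloor\zeta\rfloor)=d+\big\lceil|\zeta-k|\big\rceil\le N.
$$

We have shown that *conditions (9) and (11) are necessary and sufficient for $f$ to arise from a tuned scheme with $N$ outcomes.*

### C. The extremal eigenvalues and the purity

The sum of the $k$ largest eigenvalues of $\varrho_S$ is the maximum of ${\rm Tr}\,\Pi\varrho_S$ over projectors of rank $k$ [14]. Its largest value over tuned schemes with $N$ outcomes is therefore exactly

$$
\boxed{K_k=\max\Big\{\sum_jq_jf_j:\ 0\le f_j\le1,\ \ \sum_jp_jf_j=\frac kd,\ \ \Big|\sum_jf_j-k\Big|\le N-d\Big\}.} \tag{13}
$$

The nonconvex search over measurement vectors has become a linear problem in $d$ variables, and Eq. (12) turns its solution into a scheme. In particular, $K_1$ is the best attainable fidelity with a pure state. Trivially, $K_d=1$.

These numbers determine the optimal purity up to a logarithmic factor. With $\mathcal M=\max_{1\le k\le d}K_k^2/k$,

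$$
\mathcal M\le\mathcal P_N(T)\le\big(1+\tfrac14\ln d\big)\mathcal M. \tag{14}
$$

The lower bound is the Cauchy–Schwarz inequality for the $k$ largest eigenvalues. For the upper bound, note that their sum never exceeds $\sqrt{\mathcal Mk}$. The spectrum is thus weakly majorized by the decreasing sequence $\sqrt{\mathcal M}(\sqrt k-\sqrt{k-1})$. The sum of squares of a nonnegative vector is monotone under this order [14]. Finally, for $k\ge2$,

$$
(\sqrt k-\sqrt{k-1})^2=\Big(\int_{k-1}^k\frac{dy}{2\sqrt y}\Big)^2\le\frac14\ln\frac k{k-1}.
$$

At $T=\infty$ we have $q_j=1/d$, and Eq. (13) gives $K_k\le(k+s)/d$. For $s<d$, the spectrum is then majorized by the vector with one entry $(s+1)/d$, with $d-s-1$ entries $1/d$, and with zeros elsewhere. It follows that

$$
\mathcal P_N(\infty)\le\frac1d+\frac{s(s+1)}{d^2}. \tag{15}
$$

For $s\ge d$ this bound holds trivially.

### D. A scheme that is optimal at all temperatures

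Cut the interval $[0,1]$ in two ways: into consecutive pieces $J_j$ of lengths $p_j$, and into consecutive pieces $B_k$ of length $1/d$. For any orthonormal basis $|e_k\rangle$, define

$$
\Omega_{kj}=\sqrt{A_{kj}}\,|e_k\rangle\langle j|,\qquad A_{kj}=|B_k\cap J_j|/p_j. \tag{16}
$$

Since $\sum_kA_{kj}=1$, this is a scheme of type (3). There are at most $2d-2$ cuts, so at most $2d-1$ of these operators are nonzero.

Let $\ell(y)=q_j/p_j$ for $y\in J_j$. The state $\varrho_S(T)$ is diagonal in the basis $|e_k\rangle$, with eigenvalues

$$
\lambda_k(T)=\int_{B_k}\ell(y)\,dy. \tag{17}
$$

At $T^\star$ all of them equal $1/d$, so the scheme is tuned.

The function $\ell$ is monotone at every $T$, because $q_j/p_j\propto e^{(\beta^\star-\beta)\varepsilon_j}$. This permits the usual Neyman–Pearson argument [8–10]. Let $\chi$ be the indicator of the $k$ pieces $B$ at the end where $\ell$ is largest, and let $c$ be a value of $\ell$ at their inner edge. For any vector obeying Eq. (9), put $f(y)=f_j$ on $J_j$. Then $(\chi-f)(\ell-c)\ge0$ and $\int(\chi-f)\,dy=0$, whence

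$$
\sum_jq_jf_j=\int f\ell\,dy\le\int\chi\ell\,dy.
$$

Thus the spectrum (17) majorizes that of *every* tuned channel, and

$$
\mathcal P_N(T)=\sum_{k=1}^d\lambda_k^2(T)\qquad\text{for all }T\text{ and all }N\ge2d-1. \tag{18}
$$

The number $2d-1$ is generically the least possible. Suppose that the $\varepsilon_j$ are distinct and that none of the numbers $d(p_1+\dots+p_j)$, $j<d$, is an integer. Appendix B shows that *no tuned scheme with $N<2d-1$ then reaches the value (18) at any positive $T\ne T^\star$.*

When $p_1\ge1-1/d$, the first $d-1$ pieces $B_k$ lie inside $J_1$, and Eq. (18) becomes

$$
\mathcal P_{2d-1}(T)=\frac1d+\Big(1-\frac1d\Big)\Big(1-\frac{q_1}{p_1}\Big)^2. \tag{19}
$$

For a nondegenerate ground level this tends to $1/d+(1-1/d)^3$ as $T^\star\to0$ and $T\to\infty$. With three qubits, heating then raises the purity from $1/8$ to $407/512$.

## IV. Purification of a qubit and of a register

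### A. A single qubit

Take $d=2$, $E_2-E_1=\omega_0>0$ and $g_{2\mu}=-g_{1\mu}=g_\mu$. Here we can drop condition (7). We assume only that $\mathcal P(T)$ has a minimum $\mathcal P^\star<1$ at some $0<T^\star<\infty$.

With $x=\tanh(\beta\omega_0/2)$, the Bloch vector of $\varrho_S$ is $\mathbf r(x)=\mathbf r^\star+(x-x^\star)\mathbf v$. Since $\mathcal P=(1+|\mathbf r|^2)/2$, a minimum at $x^\star$ requires $\mathbf r^\star\cdot\mathbf v=0$. Therefore

$$
\mathcal P(T)=\mathcal P^\star+(1-\mathcal P^\star)\,\eta^2(x-x^\star)^2,\qquad \eta=\frac{|\mathbf v|}{\sqrt{2(1-\mathcal P^\star)}}. \tag{20}
$$

The vector $\mathbf r(-1)$ is the Bloch vector of $\tau_2$, so $|\mathbf r^\star|^2+(1+x^\star)^2|\mathbf v|^2\le1$. For every channel this gives

$$
\eta\le\frac1{1+x^\star}. \tag{21}
$$

Three outcomes attain this bound for every $\mathcal P^\star$ and $T^\star$. Choose pure states $|\varphi_\pm\rangle$ with Bloch vectors $\mathbf r^\star\pm\boldsymbol\xi$, where $\boldsymbol\xi\perp\mathbf r^\star$, and set

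$$
\Omega_1=\frac{|\varphi_+\rangle\langle1|}{\sqrt{1+x^\star}},\qquad 
\Omega_2=\sqrt{\frac{x^\star}{1+x^\star}}\,|\varphi_-\rangle\langle1|,\qquad 
\Omega_3=|\varphi_-\rangle\langle2|. \tag{22}
$$

Then $\mathbf v=\boldsymbol\xi/(1+x^\star)$ and $|\boldsymbol\xi|^2=2(1-\mathcal P^\star)$, as required.

For $N=2$, let $\mathbf n_m$ be the Bloch vectors of the $|\varphi_m\rangle$. Then $\mathbf r(0)=(\mathbf n_1+\mathbf n_2)/2$ is orthogonal to $\mathbf v\propto\mathbf n_1-\mathbf n_2$. A minimum at $x^\star>0$ therefore forces $\eta=0$.

For the equal-norm settings of Ref. [7], Appendix A gives the sharp bound

$$
\eta\le\frac1{\max(2-x^\star,\ 3x^\star)}. \tag{23}
$$

It lies strictly below (21) unless $x^\star=1/2$. In those settings the relative gain of purity cannot exceed $1/9$ on heating or $1/4$ on cooling. For $\mathcal P^\star=1/2$, the suprema of the purity over $T$ and $T^\star$ are:

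| Preparation | Heating | Cooling |
|---|---|---|
| $N=2$ | $1/2$ | $1/2$ |
| $N=3$, equal norms | $5/9$ | $5/8$ |
| $N=3$, free norms, or any channel | $5/8$ | $1$ |

Scheme (22) is also optimal for purifying a completely mixed qubit *dynamically*. In the Heisenberg picture, $\sigma_+=|2\rangle\langle1|$ is multiplied by $e^{i\omega_0t}$ and by a bath displacement with amplitudes $2g_\mu(e^{i\omega_\mu t}-1)/\omega_\mu$. Averaging over the state (4) at $T^\star$ gives, as in Refs. [1,2],

$$
\langle\sigma_+(t)\rangle=e^{i\omega_0t-\gamma(t)}\big[p_1c_1e^{i\Phi(t)}+p_2c_2e^{-i\Phi(t)}\big],\qquad c_j={\rm Tr}\,\sigma_+\tau_j, \tag{24}
$$

where

$$
\Phi(t)=4\sum_\mu\frac{|g_\mu|^2}{\omega_\mu^2}\sin\omega_\mu t,\qquad 
\gamma(t)=4\sum_\mu\frac{|g_\mu|^2}{\omega_\mu^2}(1-\cos\omega_\mu t)\coth\frac{\beta^\star\omega_\mu}2.
$$

We do not factor out the initial coherence, as is done in Refs. [3,7], because the remaining factor can be singular when that coherence vanishes. Tuning implies $p_1c_1=-p_2c_2$, and $|c_2|\le1/2$. Hence

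$$
|\langle\sigma_+(t)\rangle|\le p_2\,|\sin\Phi(t)|\,e^{-\gamma(t)}. \tag{25}
$$

Scheme (22) with $|\varphi_\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$ attains this bound at all times, so a completely mixed qubit can acquire coherence. Two outcomes cannot achieve this, since tuning then gives $\tau_1=\tau_2=I/2$. Neither can a diagonal $G$, for which $c_1=-c_2$ and tuning gives $c_1=c_2=0$.

### B. A register of $n$ qubits

Let $n$ identical qubits have independent baths, and let the measurement act on all of them jointly, so that $d=2^n$. Denote the excitation probability of one qubit by $a$ at $T^\star$ and by $b$ at $T>0$. We need the entropy and the relative entropy per qubit,

$$
h=-b\ln b-(1-b)\ln(1-b),\qquad D=b\ln\frac ba+(1-b)\ln\frac{1-b}{1-a}. \tag{26}
$$

We use the standard typical set [15]. Let $\mathcal T$ consist of the levels whose fraction of excited qubits is within $\delta$ of $b$. Hoeffding's inequality gives $q(\mathcal T)\ge1-2e^{-2n\delta^2}$. For $j\in\mathcal T$,

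$$
|\ln q_j+nh|\le nC\delta,\qquad |\ln(q_j/p_j)-nD|\le nC\delta, \tag{27}
$$

where $C$ depends only on $a$ and $b$. In particular, $|\mathcal T|\le e^{n(h+C\delta)}$ and $p(\mathcal T)\le e^{-n(D-C\delta)}$.

The purity never exceeds the largest eigenvalue. We put $k=1$ in Eq. (13) and bound the sum over $\mathcal T$ using either $\sum_jp_jf_j=1/d$ or $\sum_jf_j\le s+1$. This gives

$$
\mathcal P_N(T)\le2e^{-2n\delta^2}+e^{nC\delta}\min\big\{e^{n(D-\ln2)},\ (s+1)e^{-nh}\big\}. \tag{28}
$$

For a lower bound, suppose $D>\ln2$ and take $\delta$ so small that $p(\mathcal T)\le1/d$. Let $\mathcal S\subseteq\mathcal T$ be nonempty, with $|\mathcal S|\le s$. Set $f_j=1$ on $\mathcal S$, and elsewhere set

$$
f_j=\frac{1/d-p(\mathcal S)}{1-p(\mathcal S)}\in[0,1/d].
$$

Then $\sum_jp_jf_j=1/d$ and $1\le\sum_jf_j\le s+1$. The vector $f$ is admissible in Eq. (13), and so

$$
\mathcal P_N(T)\ge K_1^2\ge q(\mathcal S)^2. \tag{29}
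$$

Assume that $n^{-1}\ln(s+1)\to R$. If $R>h$, we may take $\mathcal S=\mathcal T$ for small $\delta$ and large $n$. Equations (28) and (29) now yield

$$
\boxed{\lim_{n\to\infty}\mathcal P_N(T)=\begin{cases}1,&D>\ln2\ \text{ and }\ R>h,\\[2pt] 0,&D<\ln2\ \text{ or }\ R<h,\end{cases}} \tag{30}
$$

with exponentially fast convergence in both cases.

The condition on $D$ is the one expected from Stein's lemma and from the known asymptotic conversion rates [15,16]. The condition on $R$ comes from the outcome constraint (11). At finite $T$ we have $h<\ln2$, so an exponentially small relative excess $(N-d)/d$ suffices for complete purification. With $N=d$, the purity is exponentially small for every tuned scheme.

The function $D$ is convex in $b$ and vanishes at $b=a$. As $b\to0$ it tends to $-\ln(1-a)<\ln2$, so cooling never purifies a large register, in contrast to a single qubit. At $b=1/2$ it equals $\ln\cosh(\beta^\star\omega_0/2)$. Thus heating can achieve $D>\ln2$ precisely when

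$$
k_BT^\star<\frac{\omega_0}{2\ln(2+\sqrt3)}\approx0.38\,\omega_0. \tag{31}
$$

At $T=\infty$ we can find the full dependence on $N$. Assume (31) and let $N/d\to\nu\in[1,2]$. Now $|\mathcal T|/d\to1$, and the choice $|\mathcal S|=\min(s,|\mathcal T|)$ gives $q(\mathcal S)\to\nu-1$. The lower bound (29), needed only for $\nu>1$, then meets the upper bound (15):

$$
\lim_{n\to\infty}\mathcal P_N(\infty)=(\nu-1)^2. \tag{32}
$$

The effect is collective. If the qubits are prepared separately by tuned schemes, the purity on heating stays below $(5/8)^n$.

## V. The system response to repeated measurements

Reference [7] also considered sequences of instantaneous measurements and left their effect on the purity open in the general case. Any such sequence is a channel, so if it is tuned, it cannot exceed the value (18).

Two measurements with $d$ outcomes each already attain that value. The first has operators $|\chi_j\rangle\langle j|$, with $|\chi_j\rangle=\sum_k\sqrt{A_{kj}}\,|e_k\rangle$. The second has operators $|e_k\rangle\langle e_k|$. Their products are exactly the operators (16).

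Conversely, one may ask how many outcomes a single measurement needs in order to replace *any* preparation. By Eq. (4), it is enough to reproduce the states $\tau_j$; the composite states then agree at all temperatures and all later times. Let $N_*(d)$ be the least $N$ for which every list of density matrices $\tau_1,\dots,\tau_d$ arises from a scheme (3). Appendix B shows that

$$
N_*(2)=3,\qquad \frac{d^2}2<N_*(d)<\frac{(d+1)^2}2. \tag{33}
$$

For a qubit, therefore, neither a fourth outcome nor a sequence of measurements gives anything beyond three outcomes with free norms. For large $d$, optimal purification takes about $2d$ outcomes, while an arbitrary preparation can require about $d^2/2$.

## VI. Conclusions

We have determined the limits of the temperature-controlled purification found in Ref. [7]. The number of outcomes restricts the population of a subspace only through inequality (11). This gives the exact optimum (13) in every dimension and for every $N$. The purity is maximized at all temperatures by one scheme with $2d-1$ outcomes, and this number is generically necessary.

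For a qubit, allowing unequal norms raises the supremum of the relative gain from 25% to 100%. For a register, the purity can rise from $2^{-n}$ to nearly one, under the conditions (30) and (31). The entropy is carried away by the measuring device, whose energy cost we have not considered.

Some finer questions remain open. For $d>2$ and $N<2d-1$, the eigenvalue sums are exact, but the optimal purity is in general known only within the factor in Eq. (14). We have not treated the boundaries of the regions in Eq. (30), apart from Eq. (32). The number $N_*(d)$ is determined for $d>2$ only up to a term of order $d$.

## Appendix A: Three-outcome settings with equal norms

In the setting of Ref. [7], $\langle\psi_m|\psi_m\rangle=2/3$. The probabilities $w_m^\star$ minimize the purity $(1+|\sum_mw_m\mathbf n_m|^2)/2$ subject to $\sum_mw_m=1$.

The resolution of the identity says that the unit Bloch vectors of the $|\psi_m\rangle$ sum to zero. They are therefore coplanar and at $120^\circ$ to each other. Their projections on the Bloch vector of the ground state are $\kappa\cos(\alpha+2\pi m/3)$, where $\kappa\in[0,1]$ and $\alpha$ are arbitrary. With $y=\kappa x^\star<1$,

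$$
w_m^\star=\tfrac13\big[1+y\cos(\alpha+2\pi m/3)\big]>0. \tag{A.1}
$$

The minimum condition makes $\mathbf n_m\cdot\mathbf r^\star$ independent of $m$, and hence equal to $|\mathbf r^\star|^2$. We may then write

$$
\mathbf n_m=\mathbf r^\star+\sqrt{2(1-\mathcal P^\star)}\;\mathbf t_m,\qquad \sum_mw_m^\star\mathbf t_m=0, \tag{A.2}
$$

with unit vectors $\mathbf t_m\perp\mathbf r^\star$. At $x=0$ all probabilities equal $1/3$, so Eq. (20) gives $3\eta x^\star=|\sum_m\mathbf t_m|$.

By Eq. (A.2), the $w_m^\star$ are the sides of a possibly degenerate triangle of unit perimeter. Thus $w_m^\star\le1/2$. The cosine rule gives $\mathbf t_1\cdot\mathbf t_2=1-(1-2w_3^\star)/(2w_1^\star w_2^\star)$ and its cyclic versions. Adding these, we find

$$
(3\eta x^\star)^2=9-\frac{1-2\sum_mw_m^{\star2}}{w_1^\star w_2^\star w_3^\star}=1-\prod_m\frac{1-2w_m^\star}{w_m^\star}. \tag{A.3}
$$

The last form shows that $\eta x^\star\le1/3$.

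From Eq. (A.1) we have $1-2\sum_mw_m^{\star2}=(1-y^2)/3$ and $w_1^\star w_2^\star w_3^\star=(4-3y^2+y^3\cos3\alpha)/108$. Using $4-3y^2+y^3=(1+y)(2-y)^2$, we obtain

$$
(\eta x^\star)^2=1-\frac{4(1-y^2)}{4-3y^2+y^3\cos3\alpha}\le\Big(\frac y{2-y}\Big)^2\le\Big(\frac{x^\star}{2-x^\star}\Big)^2. \tag{A.4}
$$

The two bounds together give Eq. (23).

To attain it, take $\alpha=0$ and $y=\min(x^\star,1/2)$. The numbers (A.1) then obey the triangle inequalities, so vectors $\mathbf t_m$ satisfying Eq. (A.2) exist. For them $\eta x^\star=y/(2-y)$.

## Appendix B: Numbers of outcomes required by given preparations

### 1. A general lower bound

Suppose that the supports of any two of the $\tau_j$ intersect in dimension at most one. We show that every scheme producing them has

$$
N\ge\sum_j{\rm rank}\,\tau_j. \tag{B.1}
$$

By Eq. (3), the matrix $V_{mj}=\langle\psi_m|j\rangle$ has orthonormal columns. Group the outcomes according to the line $\mathcal L$ spanned by $|\varphi_m\rangle$. Let $M_{\mathcal L}$ be one such group, and let $I_{\mathcal L}$ be the set of columns that do not vanish identically on it.

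If $j\in I_{\mathcal L}$, the support of $\tau_j$ contains $\mathcal L$. For distinct $i,j\in I_{\mathcal L}$, the line $\mathcal L$ is therefore the whole intersection of the two supports. Hence $V_{mi}$ and $V_{mj}$ can both be nonzero only for $m\in M_{\mathcal L}$.

It follows that the columns in $I_{\mathcal L}$ remain nonzero and mutually orthogonal when restricted to $M_{\mathcal L}$. Thus $|M_{\mathcal L}|\ge|I_{\mathcal L}|$. Each $j$ belongs to at least ${\rm rank}\,\tau_j$ of the sets $I_{\mathcal L}$, and summation over $\mathcal L$ proves Eq. (B.1).

### 2. Settings that ensure the maximal purity

Under the assumptions stated after Eq. (18), $\ell$ takes different values on different $J_j$, and the two partitions of $[0,1]$ share no cut.

Let a tuned scheme attain the value (18). Its spectrum is majorized by (17) and has the same sum of squares. The two spectra coincide, since the sum of squares is strictly Schur-convex [14]. Choose an eigenbasis $|e_k\rangle$ of $\varrho_S(T)$ with eigenvalues $\lambda_k$.

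Consider the projector on the $k$ basis vectors at the end where $\ell$ is largest. For it the estimate of Sec. III D is an equality, so $(\chi-f)(\ell-c)=0$ almost everywhere. This fixes $f_j$ on all pieces $J_j$ except the one containing the edge, and Eq. (9) fixes the remaining value. The vector $f$ is thus the same as for scheme (16). Taking differences in $k$, we get $\langle e_k|\tau_j|e_k\rangle=A_{kj}$.

By positivity, an off-diagonal element $\langle e_k|\tau_j|e_l\rangle$ can be nonzero only if $J_j$ overlaps both $B_k$ and $B_l$. At most one $J_j$ does so. The condition $\sum_jp_j\tau_j=I/d$ then forces this element to vanish too.

Hence $\tau_j=\sum_kA_{kj}|e_k\rangle\langle e_k|$. The supports of these states meet pairwise in at most a line, and their ranks add up to $2d-1$. Equation (B.1) gives $N\ge2d-1$.

### 3. Settings that reproduce an arbitrary preparation

For the lower bound in Eq. (33), take states with supports in general position. If $d$ is odd, let all ranks equal $(d+1)/2$. If $d$ is even, let one rank equal $d/2+1$ and the others $d/2$. Equation (B.1) applies and gives $N_*\ge d(d+1)/2$ and $N_*\ge d^2/2+1$, respectively.

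For the upper bound we treat the levels in pairs. Put $S=\tau_i+\tau_j$ and diagonalize $S^{-1/2}\tau_iS^{-1/2}$ on the support of $S$. The same basis diagonalizes $S^{-1/2}\tau_jS^{-1/2}$. Applying $S^{1/2}$ to it and normalizing, we obtain at most $d$ unit vectors such that

$$
\tau_i=\sum_ma_m|\varphi_m\rangle\langle\varphi_m|,\qquad \tau_j=\sum_mb_m|\varphi_m\rangle\langle\varphi_m|, \tag{B.2}
$$

where $(a_m)$ and $(b_m)$ are probability distributions.

The vectors $|\psi_m\rangle=\sqrt{a_m}\,|i\rangle+e^{i\alpha_m}\sqrt{b_m}\,|j\rangle$ reproduce both states. They resolve the identity on the span of $|i\rangle$ and $|j\rangle$ provided that $\sum_me^{i\alpha_m}l_m=0$, where $l_m=\sqrt{a_mb_m}$.

One extra outcome always secures this condition. Order the terms so that $l_1\ge l_2\ge\dots$, and put $e^{i\alpha_m}=(-1)^m$ for $m\ge2$. These terms sum to $l=l_2-l_3+\dots\in[0,l_1]$. Split the first outcome into two, each with weights $(a_1/2,b_1/2)$, and give them phases $\pm\alpha$ with $l_1\cos\alpha=-l$. The total sum now vanishes.

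A pair of levels thus needs at most $d+1$ outcomes. An unpaired level needs at most $d$, by the spectral decomposition of its state. We conclude that $N_*\le d(d+1)/2$ for even $d$ and $N_*\le(d+1)^2/2-1$ for odd $d$, which completes the proof of Eq. (33).
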